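# The exact null law of the TWIN detector, and how to remove its threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastian and Kutta showed that their TWIN change point detector has a Brownian null limit at Lévy's critical weight, but only above an unspecified threshold. We identify the whole limit law. It is the maximum of the Brownian functional and an explicit constant, for independent Banach-valued errors and for a large class of dependent ones. We then remove the threshold in two ways. For independent or homoskedastic martingale-difference errors with finite variance, the adaptive TWIN statistic converges weakly with no threshold. So does a statistic whose clock gives weight 1/3 to realized variance and 2/3 to calendar time, and no other weight works for all error laws. For dependent subgaussian Banach-valued errors, a data-driven rescaling of short windows gives exact asymptotic size at every level and keeps the logarithmic delay.

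## 1. Setting and previous results

Let $X_i=\mu+\varepsilon_i$, where $(\varepsilon_i)$ is centered and strictly stationary in a separable Banach space $(\mathbb B,|\cdot|)$. Put $S_j=\varepsilon_1+\dots+\varepsilon_j$. The first $N$ observations are the training sample.

A *window* is a pair of integers $(n,\ell)$ with $1\le\ell\le n/2$ and $n-\ell\ge N$. With $m=N\vee\ell$, its contrast is
$$C_N(n,\ell)=\sum_{i=n-\ell+1}^n(X_i-\bar X_m)=D(n,\ell)-R_N(\ell),$$
where $D(n,\ell)=S_n-S_{n-\ell}$ and $R_N(\ell)=(\ell/m)S_m$. Fix $C_0>1$ and set
$$r_\beta(s,t)=\log^\beta(C_0+1/s)+\log^\beta(C_0+t),\qquad \rho_\beta(s,t)=\sqrt s\,r_\beta(s,t).$$
The TWIN statistic of [BK] is
$$T_{N,\beta}=\sup_{(n,\ell)}\frac{|C_N(n,\ell)|}{\sqrt N\rho_\beta(\ell/N,n/N)}.$$
An alarm is raised at the first $n$ at which a term exceeds the critical value.

Throughout we assume the weak invariance principle:

**(IP)** The polygonal interpolation of $j/N\mapsto S_j/\sqrt N$ converges weakly, on compact time intervals, to a $\mathbb B$-valued Brownian motion $W$ with $\sigma^2:=\sup_{f\in\mathbb B^*,\|f\|\le1}\operatorname{Var}f(W(1))>0$.

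For iid errors, the invariance principle is equivalent to the central limit theorem [Ku]. The Brownian functional is
$$L_\beta=\sup_{(s,t)\in\mathcal S}\frac{|W(t)-W(t-s)-(s\wedge1)W(s\vee1)|}{\rho_\beta(s,t)},\qquad \mathcal S=\{s>0,\ t-s\ge1,\ 2s\le t\}.$$
We omit the index $\beta$ when $\beta=1/2$. This critical case is the one with rate-optimal detection delay.

**Previous results.** The best results I know of for this statistic are those of Bastian and Kutta.

* [BK, Theorems 2.2 and 2.7] assume subgaussian partial sums and a Gaussian coupling with polynomial rate. They give $T_{N,\beta}\Rightarrow L_\beta$ for $\beta>1/2$. For $\beta=1/2$ they give only $T_N\vee c\Rightarrow L\vee c$ for some unspecified $c$.
* [BK, Theorem 3.3] treats an adaptive statistic, built on the clock of [RS1]. It assumes $2+\delta$ moments and concentration conditions, and again has an unspecified threshold.

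At the critical weight, these results therefore do not validate any particular nominal level.

Thresholded convergence is due to Köhne and Mies [KM]; see also Mies [Mi]. On a bounded horizon, [KM] bound the threshold for iid real errors in terms of a subgaussian constant, and show by example that it can be arbitrarily large. The constant $\sqrt{2v}$ below appears in Shao's strong law for standardized increments of a real random walk [Sh], refined in [KW]. Logarithmic delays with conservative, tail-dependent thresholds are known for subgaussian data [Y+] and heavy-tailed data [T+].

## 2. Results

### The exact limit law

For $\beta\in[1/2,1]$ put $p=1/\beta$ and
$$\tau_\beta=\inf\Big\{c>0:\ \sup_{m\ge1}E\exp\big((|S_m|/(c\sqrt m))^p\big)<\infty\Big\}.$$
Equivalently, $\tau_\beta$ is the infimum of those $c$ for which, with some finite $K$,
$$P(|S_m|>x\sqrt m)\le Ke^{-(x/c)^p}\qquad(m\ge1,\ x\ge0).\tag{1}$$
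By (1), $\tau_\beta$ is subadditive as a function of the error sequence.

Call $\varepsilon$ *finitely approximable* if $\tau(\varepsilon)<\infty$ and the following holds. For each $\eta>0$ there is a sequence $\varepsilon'$, jointly stationary with $\varepsilon$, that is $q$-dependent for some $q$, takes values in a finite-dimensional subspace, and satisfies $\tau(\varepsilon-\varepsilon')<\eta$. Section 4.5 verifies this for physically dependent real series and for the functional time series of [BK].

**Theorem 1.** Assume (IP) and let $\beta\in[1/2,1]$.

**(a)** If $\tau_\beta<\infty$, then $T_{N,\beta}\vee\tau_\beta\Rightarrow L_\beta\vee\tau_\beta$.

**(b)** Suppose the errors are iid, or that $\beta=1/2$ and they are finitely approximable. Then $T_{N,\beta}\ge\tau_\beta$ almost surely for every $N$. If $\tau_\beta<\infty$, then
$$T_{N,\beta}\Rightarrow\max(L_\beta,\tau_\beta).$$

**(c)** For iid errors define
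$$\kappa_\beta=\inf\{c>0:Ee^{(|\varepsilon_1|/c)^p}<\infty\},\qquad v=\sup_{\|f\|\le1}\sup_{\lambda>0}\frac{2\log Ee^{\lambda f(\varepsilon_1)}}{\lambda^2}.$$
Then $\tau_\beta=\kappa_\beta$ for $\beta>1/2$, and $\tau=\max(\kappa,\sqrt{2v})$. For real errors, $\tau=\sqrt{2v}$.

**(d)** $L_\beta$ is finite. Its essential infimum is $0$ for $\beta>1/2$ and $\sqrt2\sigma$ for $\beta=1/2$. The law of $L$ is continuous, and $L\to\sqrt2\sigma$ in probability as $C_0\to\infty$.

Part (a) needs no coupling rate. If $\tau<\infty$, then $\tau_\beta=0$ for $\beta>1/2$, so (a) includes ordinary weak convergence in that case. Parts (b)–(d) give necessary and sufficient conditions for the Brownian limit.

* For iid real errors, $T_N\Rightarrow L$ **if and only if** $Ee^{\lambda\varepsilon_1}\le e^{\sigma^2\lambda^2/2}$ for all $\lambda$. This fails whenever $E\varepsilon_1^3\ne0$.
* For iid errors and $1/2<\beta\le1$, $T_{N,\beta}\Rightarrow L_\beta$ if and only if $E\exp(\lambda|\varepsilon_1|^{1/\beta})<\infty$ for all $\lambda$. This is the tail condition of the Hölderian invariance principle [RS2].

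Dependence alone can also destroy the Brownian limit. For a Gaussian AR(1) series with coefficient $\phi<0$,
$$\tau^2=2\sup_m\frac{\operatorname{Var}S_m}{m}=2\sigma^2\,\frac{1-\phi}{1+\phi}>2\sigma^2.$$

Under the hypotheses of (b), let $z$ be the $(1-\alpha)$-quantile of $L$. The false alarm probability tends to $\alpha$ if $z>\tau$, and it **equals one for every $N$** if $z<\tau$. By (d), if $\tau>\sqrt2\sigma$, the second case occurs at any given level once $C_0$ is large.

### Removing the threshold under finite variance

Let $\mathbb B=\mathbb R$ and $\hat\sigma_n^2=n^{-1}\sum_{i\le n}(X_i-\bar X_n)^2$. Write $I=(n-\ell,n]$. The adaptive statistic of [BK, Section 3] is
$$T_N^{AC}=\sup_{(n,\ell)}\frac{|C_N(n,\ell)|}{\varsigma_{N,n}\sqrt N\rho(\hat s^{AC},n/N)},$$
$$\hat s^{AC}=\frac{\max\{\frac\ell m\sum_{i\le m}(X_i-\bar X_n)^2,\ \sum_{i\in I}(X_i-\bar X_n)^2\}}{N\hat\sigma_n^2}.$$
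Here $\varsigma_{N,n}$ is any estimator with $\sup_{n\ge N}|\varsigma_{N,n}-\sigma|\to0$ in probability, such as $\hat\sigma_n$.

For $\theta\in[0,1]$ we also introduce
$$T_N^{(\theta)}=\sup_{(n,\ell)}\frac{|C_N(n,\ell)|}{\hat\sigma_N\sqrt N\rho(\hat s^{(\theta)},n/N)},\qquad N\hat s^{(\theta)}=(1-\theta)\ell+\frac{\theta}{\hat\sigma_N^2}\sum_{i\in I}(X_i-\bar X_m)^2.$$
The case $\theta=0$ is studentized TWIN. Terms with a vanishing denominator or variance estimate are set to zero. Let $L^\circ$ denote $L$ for standard real Brownian motion.

**Theorem 2.**

**(a)** Let the errors be stationary ergodic martingale differences with constant conditional variance $\sigma^2\in(0,\infty)$; for example, iid with finite variance. Then
$$T_N^{AC}\Rightarrow L^\circ\qquad\text{and}\qquad T_N^{(1/3)}\Rightarrow L^\circ.$$
Calibrated by the quantiles of $L^\circ$, both tests have asymptotic size exactly $\alpha$ for every $\alpha\in(0,1)$.

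**(b)** Let $\theta\ne1/3$, and let the errors be iid and bounded with $E\varepsilon_1^3\neq0$. Then $P(T_N^{(\theta)}>c)\to1$ for some $c>\sqrt2$. In particular $T_N^{(\theta)}\not\Rightarrow L^\circ$.

### Removing the threshold for dependent Banach-valued data

Theorem 2 does not cover correlated errors. For those we use exactly Assumption 2.6 of [BK]. It states that $\tau<\infty$ and that, for some $\gamma<1/2$ and each $n$, there is a coupling with
$$\max_{j\le n}|S_j-W(j)|=O_P(n^\gamma).\tag{2}$$

Call a pair $(n,\ell)$ with $n\ge2$ *short* if $\log(n/\ell)\ge\sqrt{\log n}$, and *long* otherwise. From the training sample compute
$$K_N=\max_{\substack{n\le N\\(n,\ell)\text{ short}}}\frac{|\sum_{i=n-\ell+1}^nX_i-\sum_{i=1}^\ell X_i|}{\sqrt{\ell\log(n/\ell)}}$$
and a consistent estimator $\tilde\sigma_N>0$ of $\sigma$. Let $\widetilde T_N$ be $T_N$ with the term of each short window multiplied by $\omega_N=\tilde\sigma_N/(\tilde\sigma_N\vee K_N)$.

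**Theorem 3.** If $\tau<\infty$ and (2) holds, then $\widetilde T_N\Rightarrow L$.

If the mean jumps by $\Delta$ after time $\nu\ge N$, with $\nu|\Delta|^2/\log(C_0+\nu/N)\to\infty$, the test is consistent and has delay $O_P(1+|\Delta|^{-2}\log\nu)$.

### Delay of the one-third clock

**Theorem 4.** Let the errors be as in Theorem 2(a), and let the mean jump by $\Delta=\Delta_N$ after time $\nu=\nu_N\ge N$. Let $\hat n$ be the alarm time of $T_N^{(1/3)}$ with a fixed critical value $z>0$. Fix $\eta\in(0,1)$.

**(a)** If $\nu\Delta^2/\log(C_0+\nu/N)\to\infty$, then $P(\hat n\le2\nu)\to1$.

**(b)** Put $\Lambda_N=\sqrt{\log(C_0+N)}+\sqrt{\log(C_0+2\nu/N)}$ and
$$d_N=\big\lceil(1+\eta)z^2(\sigma^2/\Delta^2+1/3)\Lambda_N^2\big\rceil.$$
If $d_N\le\nu$, then $P(\hat n\le\nu+d_N)\to1$.

**(c)** For iid Gaussian errors, fixed $\Delta\ne0$ and any stopping times $\tilde n_N$, there are change times $\nu\in[N,2N]$ such that
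$$P\big(0<\tilde n_N-\nu\le(1-\eta)\,2\sigma^2\Delta^{-2}\log N\big)\to0.$$

For $\nu\in[N,2N]$, the bounds in (b) and (c) differ by the factor $(z^2/2)(1+\Delta^2/(3\sigma^2))$, up to $\eta$. At any fixed level, Theorem 1(d) makes this factor arbitrarily close to one for large $C_0$ and small $|\Delta|/\sigma$. It is the absence of a threshold that permits critical values so close to $\sqrt2$.

## 3. Windows outside a compact set

For $M>2$ let $\mathcal K_M=\{(s,t)\in\mathcal S:\max(t/s,t)\le M\}$. This is a compact convex polygon with nonempty interior. A window is *$M$-central* if $\max(n/\ell,n/N)\le M$, and *$M$-remote* otherwise. Since $p\ge1$,
$$r_\beta(s,t)^p\ge\log(C_0+1/s)+\log(C_0+t)\ge\log\max(t/s,t).\tag{3}$$

A *clock* is a possibly random sequence with $A_0=0$, $A_j-A_{j-1}\ge1/2$ and $A_j/j\to1$ almost surely. We say it *has constant $c_*$* if for every $c>c_*$ there is $K$ such that, for all $H\in\mathbb N$, $h>0$ and $x\ge0$,
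$$P\Big(\exists\,0\le i<j\le H:\ h<A_j-A_i\le2h,\ |S_j-S_i|>x\sqrt{A_j-A_i}\Big)\le K\Big(1+\frac Hh\Big)e^{-(x/c)^p}.\tag{4}$$

**Lemma 1.** If $\tau_\beta<\infty$, the clock $A_j=j$ has constant $\tau_\beta$.

*Proof.* Write $\|\cdot\|_{\psi_p}$ for the exponential Orlicz norm. Every $S_j$ with $j\le2^k$ is a sum of dyadic blocks, at most one of each length. The Orlicz maximal inequality [VW, Lemma 2.2.2] therefore gives
$$\Big\|\max_{j\le2^k}|S_j|\Big\|_{\psi_p}\le C\sum_{u=0}^k(1+u)^\beta2^{(k-u)/2}\le C'2^{k/2}.$$
Hence there is $c_2$ with $P(\max_{j\le g}|S_j|>x\sqrt g)\le2e^{-(x/c_2)^p}$ for all $g$ and $x$.

Take $\tau_\beta<c_1<c$, $\delta\in(0,1/2)$ and $g=\max(1,\lfloor\delta h\rfloor)$. Round $i$ up to a multiple $i'$ of $g$, and round $j$ down to a multiple $j'$. Since $g\ge\delta h/2$, there are at most $K_\delta(1+H/h)$ rounded pairs. By (1), each satisfies
$$P\big(|S_{j'}-S_{i'}|>(c_1/c)x\sqrt{j'-i'}\big)\le Ke^{-(x/c)^p}.$$

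If $g=1$ there is no rounding error. Otherwise $g\le\delta h$, and the error is at most $3V$, where $V=\max_{ug\le H}\max_{j\le g}|S_{ug+j}-S_{ug}|$. We have
$$P\big(3V>(1-c_1/c)x\sqrt h\big)\le2\Big(1+\frac Hg\Big)\exp\Big\{-\Big(\frac{(1-c_1/c)x}{3c_2\sqrt\delta}\Big)^p\Big\}.$$
Choosing $\delta$ small proves (4). ∎

Taking $H=2h=2^k$ in (4) and using Borel–Cantelli gives, when $\tau_\beta<\infty$,
$$\max_{m\le n}|S_m|/\sqrt m=O\big((\log\log n)^\beta\big)\quad\text{a.s.}\tag{5}$$

**Lemma 2.** Let a clock have constant $c_*$. Put $a=A_n-A_{n-\ell}$ and $w=\sqrt N\rho_\beta(a/N,n/N)$. For $c>c_*$ and $\eta>0$,
$$\lim_{M\to\infty}\limsup_{N\to\infty}P\big(\text{some }M\text{-remote window has }|D|>cw\text{ or }|R_N|>\eta w\big)=0.$$
For $A_j=j$, one may replace $\limsup_N$ by $\sup_N$.

*Proof.* Work on the event that $A_n\le2n$ for all $n\ge N$ and $\max_{j\le MN}|A_j-j|\le N/(2M)$. Its probability tends to one for fixed $M$, and it is certain if $A_j=j$.

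On this event every remote window has $\max(n/a,n/N)>M/2$. Indeed, if $n/N\le M$, then $\ell<n/M$, so $a\le\ell+N/M<2n/M$.

Put $H_j=2^{j+1}N$. Each window lies in one *cell* $(i,j)$, with $i,j\ge0$, defined by
$$H_j/2<n\le H_j,\qquad 2^{-i}H_j<a\le2^{1-i}H_j.$$
In this cell $2^{i-2}<n/a<2^i$ and $2^j<n/N\le2^{j+1}$. Fix $c'\in(c_*,c)$. By (4),
$$P\big(\text{some window in cell }(i,j)\text{ has }|D|>x\sqrt a\big)\le K2^ie^{-(x/c')^p}.\tag{6}$$

Let $k=i\vee j$. By (3), $r_\beta(a/N,n/N)^p\ge(k-2)\log2$ in the cell. Remote windows occur only when $2^{k+2}>M$. For large $M$, the probability of $|D|>cw$ in some remote window is thus at most
$$K\sum_{k:\,2^{k+2}>M}(2k+1)\,2^k\,2^{-(k-2)(c/c')^p}.$$
This is the tail of a convergent series.

For the reference term, $a\ge\ell/2$ and (3) give
$$\frac{|R_N|}w\le\frac{\sqrt2\,|S_m|/\sqrt m}{\log^\beta\max(M/2,m/N)}.$$
If $m\ge N$ and $H/2<m\le H=2^jN$, then $A_m\le2m$ and $H/4<A_m\le2H$. Apply (4) with $h=H/4,H/2,H$. The probability of $|R_N|>\eta w$ in some remote window is then at most
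$$K'\sum_{j\ge0}\max(M/2,2^{j-1})^{-\eta'}$$
for some $\eta'>0$. This tends to zero as $M\to\infty$. ∎

Let $L_\beta^M$ be the Brownian supremum over $\mathcal K_M$. Then $L_\beta^M\uparrow L_\beta$.

Apply Lemmas 1 and 2 to the iid increments of $W$. Their constant $\tau_\beta$ is
$$g_\beta=\sqrt2\sigma\quad(\beta=1/2),\qquad g_\beta=0\quad(\beta>1/2),$$
by the integrability of Gaussian norms [LT, Corollary 3.2]. Rescale, and let $N\to\infty$ along powers of two. The grids increase to a dense set, so the Brownian supremum $U^M$ over $\mathcal S\setminus\mathcal K_M$ satisfies
$$\lim_{M\to\infty}P(U^M>c)=0\qquad(c>g_\beta).\tag{7}$$
In particular, $L_\beta$ is finite.

**Lemma 3.** Let $Z_N=\max(Z_N^M,U_N^M)$ for every $M$. Suppose that $Z_N^M\Rightarrow L_\beta^M$, and that $\lim_M\limsup_NP(U_N^M>c)=0$ for every $c>c_*$. Then $Z_N\vee c_*\Rightarrow L_\beta\vee c_*$. If moreover $L_\beta>c_*$ almost surely, then $Z_N\Rightarrow L_\beta$.

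*Proof.* We have $0\le Z_N\vee c_*-Z_N^M\vee c_*\le(U_N^M-c_*)_+$, so [Bi, Theorem 3.2] gives the first claim. The second follows from $\liminf_NP(Z_N>c_*)\ge P(L_\beta^M>c_*)\uparrow1$. ∎

## 4. Proof of Theorem 1

### 4.1 Parts (a) and (d)

**(a)** The rescaled central windows become dense in $\mathcal K_M$, where $\rho_\beta$ is continuous and positive. By (IP) and the extended continuous mapping theorem, the supremum over central windows converges weakly to $L_\beta^M$. Lemmas 1–3 finish the proof.

**(d)** Let $c>g_\beta$. By (7), $P(U^M\le c)>0$ for large $M$. Also $P(L_\beta^M\le c)>0$, because a centered Gaussian law on a separable Banach space charges every ball about zero.

Both events are countable intersections of symmetric slabs for jointly Gaussian variables. The Gaussian correlation inequality [Ro] therefore gives $P(L_\beta\le c)>0$.

Next we show that $L>\sqrt2\sigma$ almost surely. By weak-* compactness, the supremum defining $\sigma$ is attained at some $f$. Put $B=f(W)/\sigma$. By the law of the iterated logarithm, almost surely some integer $s\ge1$ satisfies
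$$-B(s)/\sqrt s>1+\sqrt{2\log(C_0+1)}.$$
For each integer $s$, the events $\{B(ks)-B((k-1)s)>\sqrt{2s\log k}\}$ are independent, with probabilities of order $1/(k\sqrt{\log k})$. So almost surely, for every $s$, infinitely many of them occur. For the $s$ above and a large such $k$,
$$\frac{B(ks)-B(ks-s)-B(s)}{\sqrt s}>\sqrt{2\log k}+1+\sqrt{2\log(C_0+1)}>\sqrt2\,r(s,ks).$$
Thus $L>\sqrt2\sigma$.

The distribution function of $L$ is log-concave, since Gaussian measures are. It is positive, hence continuous, on $(\sqrt2\sigma,\infty)$, and it vanishes at $\sqrt2\sigma$. So it is continuous everywhere.

Finally, as $C_0\to\infty$, $L^M\to0$ and $U^M$ decreases. With (7), this gives $L\to\sqrt2\sigma$ in probability.

### 4.2 The upper bounds in (c)

We use Bernstein's inequality for norms [Yu, PS]. If $\xi_i$ are iid and centered in $\mathbb B$, with $Ee^{|\xi_1|/b}\le2$ and partial sums $S_m^\xi$, then for a universal $a_0>0$,
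$$P\big(|S_m^\xi|>E|S_m^\xi|+y\big)\le\exp\{-a_0\min(y^2/(mb^2),\,y/b)\}.\tag{8}$$
The central limit theorem implies $B_0:=\sup_mE|S_m|/\sqrt m<\infty$ [LT, Section 10.1].

Let $c$ exceed the claimed value of $\tau_\beta$, and pick $c_1\in(\kappa_\beta,c)$. We prove (1). It suffices to consider large $x$.

*Small $m$.* Hölder's inequality gives $|S_m|\le\sqrt m\,(\sum_{i\le m}|\varepsilon_i|^p)^{1/p}$. Hence
$$P(|S_m|>x\sqrt m)\le e^{-(x/c_1)^p}\big(Ee^{(|\varepsilon_1|/c_1)^p}\big)^m.$$
This is at most $e^{-(x/c)^p}$ when $m\le\delta x^p$, for a small fixed $\delta>0$.

*The case $m>\delta x^p$ and $p<2$.* By (8), the probability is at most $\exp(-a_1x^{1+p/2})$ for some $a_1>0$. This suffices, since $1+p/2>p$.

*The case $m>\delta x^2$ and $p=2$.* Choose $\eta>0$ with $(1-\eta)^4/(2v)\ge c^{-2}$. Let $\varepsilon_i'$ be the conditional expectation of $\varepsilon_i$ given its cell in a finite Borel partition of $\mathbb B$, and let $\xi_i=\varepsilon_i-\varepsilon_i'$.

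Along refining partitions that generate the Borel sets, $\xi_1\to0$ in $L^1$. By Jensen's inequality, every moment $Ee^{\lambda|\xi_1|}$ stays bounded. So for any $b>0$ we can arrange $Ee^{|\xi_1|/b}\le2$. Jensen's inequality also gives $E|S_m^\xi|\le2B_0\sqrt m$. For $b$ small enough and $x\ge4B_0/\eta$, (8) yields
$$P(|S_m^\xi|>\eta x\sqrt m)\le\exp\Big\{-a_0x^2\min\Big(\frac{\eta^2}{4b^2},\frac{\eta\sqrt\delta}{2b}\Big)\Big\}\le e^{-x^2/c^2}.$$

The $\varepsilon_i'$ lie in a finite-dimensional space. On that space there are functionals $f_1,\dots,f_d$ of norm at most one with $\max_jf_j(y)\ge(1-\eta)|y|$. By Jensen's inequality, $Ee^{\lambda f_j(\varepsilon_1')}\le e^{v\lambda^2/2}$. Hence
$$P\big(|S_m^{\varepsilon'}|>(1-\eta)x\sqrt m\big)\le d\,e^{-(1-\eta)^4x^2/(2v)}\le d\,e^{-x^2/c^2}.$$
This proves (1). For real errors, Chernoff's bound gives $\kappa\le\sqrt{2v}$.

### 4.3 Lower bounds for iid errors

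Define the random variable
$$\tau_\beta^*=\limsup_{n\to\infty}\max_{\ell\le n/2}\frac{|D(n,\ell)|}{\sqrt\ell\,\log^\beta n}.$$
For fixed $N$, $r_\beta(\ell/N,n/N)/\log^\beta n\to1$ uniformly in $\ell\ge1$. If $\tau_\beta<\infty$, Lemma 2 with $N=1$ and (5) therefore give
$$\tau_\beta^*\le\tau_\beta\qquad\text{and}\qquad T_{N,\beta}\ge\tau_\beta^*\qquad\text{a.s.}\tag{9}$$
So (b) follows from (a) once we show $\tau_\beta^*\ge\tau_\beta$. We use the blocking argument of Erdős and Rényi [ER].

**Lemma 4.** Let the errors be $q$-dependent. Suppose that Borel sets $E_k$ satisfy $P((\varepsilon_1,\dots,\varepsilon_{\ell_k})\in E_k)\ge e^{-y_k}$, where $y_k\to\infty$ and $\log\ell_k=o(y_k)$. Then almost surely, for infinitely many $k$, there is $n_k\ge2\ell_k$ with $(\varepsilon_{n_k-\ell_k+1},\dots,\varepsilon_{n_k})\in E_k$ and $\log n_k\sim y_k$.

*Proof.* Put $J=\lceil y_ke^{y_k}\rceil$ and $H=J(\ell_k+q)$, so that $\log H\sim y_k$. The interval $(H,2H]$ contains $J$ independent blocks of length $\ell_k$. One of them lies in $E_k$ with probability at least $1-e^{-y_k}$. Events whose probabilities tend to one occur infinitely often almost surely. ∎

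Let the errors be iid. If $c<\kappa_\beta$, then $\sum_nP(|\varepsilon_n|>c\log^\beta n)=\infty$. Taking $\ell=1$ and using Borel–Cantelli gives $\tau_\beta^*\ge\kappa_\beta$ and $T_{N,\beta}\ge\kappa_\beta$. This also settles the case $\kappa_\beta=\infty$, in which $\tau_\beta=\infty$.

Now let $\beta=1/2$ and $\kappa<\infty$. Then $v<\infty$. Fix $c<\sqrt{2v}$, and choose $f$ and $\lambda$ with $\log Ee^{\lambda f(\varepsilon_1)}>c^2\lambda^2/4$.

The Cramér rate function $\mathcal I$ of $f(\varepsilon_1)$ satisfies $\mathcal I(u)<u^2/c^2$ for some $u\ne0$. Otherwise Legendre duality would contradict the choice of $\lambda$. Replacing $f$ by $-f$ if needed, take $u>0$. Cramér's theorem gives
$$P(f(S_\ell)\ge u\ell)\ge e^{-\ell u^2/c^2}$$
for large $\ell$, and Lemma 4 yields $\tau^*\ge c$.

Together with (9) and Section 4.2, this proves (c) and the iid case of (b).

### 4.4 Lower bounds for finitely approximable errors

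First let the errors be $q$-dependent and finite-dimensional, with $\tau<\infty$. Fix $0<c<\tau$. Since (1) fails, there are $m_k$ and $x_k\to\infty$ with
$$P(|S_{m_k}|>x_k\sqrt{m_k})\ge e^{-x_k^2/c^2}.$$
If $(m_k)$ has a bounded subsequence, Lemma 4 gives $\tau^*\ge c$.

Otherwise $m_k\to\infty$. Fix a small $\eta>0$, and then one large $k$. Write $m=m_k$ and $x=x_k$. Using finitely many functionals as in Section 4.2, we find $f$ with $\|f\|\le1$ and
$$P\big(f(S_m)>(1-\eta)x\sqrt m\big)\ge e^{-(1+\eta)x^2/c^2}.$$

Concatenate $u$ blocks of length $m$, each followed by a gap of length $q$, and put $\ell=u(m+q)$. The block sums are independent. The gap sums are independent of each other, centered and subgaussian. For some $b>0$ that does not depend on $m,x,u$ or $f$, it follows that
$$P\big(f(S_\ell)\ge(1-2\eta)ux\sqrt m\big)\ge e^{-(1+\eta)ux^2/c^2}-e^{-b\eta^2ux^2m}.$$

If $k$ was chosen large enough, the right side exceeds $e^{-(1+2\eta)ux^2/c^2}$ for large $u$, and the event implies $|S_\ell|/\sqrt\ell\ge(1-3\eta)x\sqrt u$. Lemma 4, with $u\to\infty$, gives $\tau^*\ge c(1-3\eta)/\sqrt{1+2\eta}$. Hence $\tau^*=\tau$.

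For a general finitely approximable sequence, take $\varepsilon'$ as in the definition. Both $\tau$ and $\tau^*$ are subadditive, so (9) gives
$$\tau^*(\varepsilon)\ge\tau^*(\varepsilon')-\tau^*(\varepsilon-\varepsilon')\ge\tau(\varepsilon')-\eta\ge\tau(\varepsilon)-2\eta.$$
This completes the proof of Theorem 1. ∎

### 4.5 Examples

**Physically dependent errors.** Let $\varepsilon_i=G(\dots,\zeta_{i-1},\zeta_i)$ be real and centered, with iid innovations $\zeta_i$. Let $\delta_j$ be the $\psi_2$-norm of the change in $\varepsilon_j$ when $\zeta_0$ is replaced by an independent copy. Suppose $\sum_j\sqrt{j+1}\,\delta_j<\infty$. The invariance principle then holds [Wu].

To check finite approximability, we use the type of bound in [KM, Theorem 2.8]. Write $\varepsilon_i=\sum_{j\ge0}\varepsilon_i^{(j)}$, where
$$\varepsilon_i^{(j)}=E(\varepsilon_i\mid\zeta_{i-j},\dots,\zeta_i)-E(\varepsilon_i\mid\zeta_{i-j+1},\dots,\zeta_i).$$
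The $j$-th sequence is centered and $j$-dependent, and its terms have $\psi_2$-norm at most $\delta_j$ by Jensen's inequality. Splitting indices into residue classes modulo $j+1$ gives
$$\Big\|\sum_{i\le m}\varepsilon_i^{(j)}\Big\|_{\psi_2}\le C\sqrt{(j+1)m}\,\delta_j.$$
So the truncations $\sum_{j\le q}\varepsilon^{(j)}$ are the required approximations.

**Functional time series.** Assumption 2.8 of [BK] concerns such sequences in $C[0,1]$. It bounds $\delta_j$ by $C(j+1)^{-2-\rho}$ for each $\varepsilon(u)$, and by $C|u-u'|^\vartheta(j+1)^{-2-\rho}$ for each $\varepsilon(u)-\varepsilon(u')$, with $\rho,\vartheta>0$. The invariance principle follows from [BK, Proposition 2.9].

The preceding estimate gives $\|S_m(u)-S_m(u')\|_{\psi_2}\le C\sqrt m|u-u'|^\vartheta$. By chaining [VW, Theorem 2.2.4], piecewise linear interpolation in $u$ then approximates $\varepsilon$ in the seminorm $\tau$. Truncating its finitely many coordinates as above shows that $\varepsilon$ is finitely approximable.

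**Distributional changes.** The nonparametric statistic in [BK, Supplement F] is $T_{N,\beta}$ for the errors $1\{X_i\le\cdot\}-F$ in the supremum norm, with iid data and continuous $F$. It is treated there only for $\beta>1/2$.

The Dvoretzky–Kiefer–Wolfowitz inequality gives $\tau\le1/\sqrt2$. The limit $W$ is the Kiefer process [VW, Section 2.12], for which $\sigma=1/2$. Thus $\tau\le\sqrt2\sigma<L$ almost surely. Lemmas 1–3 do not need the errors to lie in a separable space. So this statistic converges weakly to $L$ at $\beta=1/2$, with no threshold.

## 5. Proof of Theorem 2

By scaling, take $\sigma=1$. Put
$$Q_j=\sum_{i\le j}\varepsilon_i^2,\qquad A_j=(Q_j+2j)/3.$$
By the ergodic theorem, $A$ is a clock.

**Lemma 5.** With $p=2$, this clock has constant $\sqrt2$.

*Proof.* We start from Delyon's inequality [De]:
$$e^{x-x^2/6}\le1+x+x^2/3\qquad(x\in\mathbb R).$$
It holds because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $(x^3/9)/(1+x+x^2/3)$.

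The conditional mean of $e^{\lambda\varepsilon_j-\lambda^2\varepsilon_j^2/6}$ is therefore at most $e^{\lambda^2/3}$. So, with $Z_j=\lambda S_j-\lambda^2A_j/2$, the sequence $e^{Z_j}$ is a supermartingale.

To control both endpoints of a window, define stopping times
$$t_0=0,\qquad t_{k+1}=\min\{j>t_k:Z_j\le Z_{t_k}-1\}.$$
On each completed cycle, either $|\lambda(S_{t_{k+1}}-S_{t_k})|\ge1/2$ or $\lambda^2(A_{t_{k+1}}-A_{t_k})\ge1$. The number of cycles completed by time $H$ is thus at most
$$4\lambda^2\sum_k(S_{t_{k+1}\wedge H}-S_{t_k\wedge H})^2+\lambda^2A_H.$$
By orthogonality of martingale increments, this has mean $5\lambda^2H$. Hence $\sum_{k\ge0}P(t_k\le H)\le1+5\lambda^2H$.

If $t_k\le i<t_{k+1}$, then $Z_i>Z_{t_k}-1$. Applying the supermartingale maximal inequality from each $t_k$ gives
$$P\Big(\max_{0\le i<j\le H}(Z_j-Z_i)\ge y\Big)\le(1+5\lambda^2H)e^{1-y}.\tag{10}$$

Now suppose that $w<A_j-A_i\le(1+\eta)w$ and $|S_j-S_i|>x\sqrt{A_j-A_i}$. Put $u=\sqrt{(A_j-A_i)/w}$. For one of the two values $\lambda=\pm x/\sqrt w$,
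$$Z_j-Z_i\ge x^2(u-u^2/2)\ge(1-\eta^2)x^2/2.$$
Cover $(h,2h]$ by $O(1/\eta)$ such ranges. By (10), the left side of (4) is at most
$$K_\eta(1+x^2H/h)\,e^{-(1-\eta^2)x^2/2}.$$
For $c>\sqrt2$, choose $\eta$ with $(1-\eta^2)/2>c^{-2}$ to obtain (4). ∎

**Proof of (a).** The invariance principle holds for stationary ergodic martingale differences [Bi, Section 18]. Let $e_N=\sup_{k\ge N}|S_k|/k$, which tends to zero almost surely. Put $Q_I=Q_n-Q_{n-\ell}$. For $|y|\le e_N$,
$$\Big|\sum_{i\in I}(\varepsilon_i-y)^2-Q_I\Big|\le e_N(Q_I+\ell)+\ell e_N^2.$$
Therefore, almost surely and uniformly over all windows,
$$N\hat s^{(1/3)}=(1+o(1))\frac{Q_I+2\ell}3,\qquad N\hat s^{AC}=(1+o(1))\max(Q_I,\ell).\tag{11}$$
Both quantities are at least $(1-o(1))(A_n-A_{n-\ell})$.

The function $\rho(s,t)$ increases in $s$, and $\rho(us,t)\ge\sqrt u\,\rho(s,t)$ for $u\le1$. Thus Lemmas 2 and 5 give the remote-window hypothesis of Lemma 3, with $c_*=\sqrt2$, for both statistics.

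On $M$-central windows, $Q_I/\ell\to1$ uniformly, since $\ell\ge N/M$ and $\max_{j\le MN}|Q_j-j|=o(N)$. By (11) and (IP), both central suprema converge weakly to $L^M$. Since $L^\circ>\sqrt2$ almost surely, Lemma 3 gives weak convergence to $L^\circ$. The size statement follows because the law of $L^\circ$ is continuous.

**Proof of (b).** Let $\mu_3=E\varepsilon_1^3$. Tilt the law of $\varepsilon_1$ by $e^{\lambda\varepsilon_1}$. The tilted mean $u$, second moment $b$ and relative entropy $J=\lambda u-\log Ee^{\lambda\varepsilon_1}$ satisfy
$$u=\lambda+\tfrac12\mu_3\lambda^2+O(\lambda^3),\qquad b=1+\mu_3\lambda+O(\lambda^2),\qquad J=\tfrac12\lambda^2+\tfrac13\mu_3\lambda^3+O(\lambda^4).$$
Hence
$$\frac{u^2}{(1-\theta+\theta b)J}=2\Big(1+\big(\tfrac13-\theta\big)\mu_3\lambda+O(\lambda^2)\Big).\tag{12}$$
Fix $\lambda$ with $|\lambda|<1$ for which (12) exceeds $2$.

Let $\eta>0$ be small. By change of measure and the law of large numbers, the event
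$$\{|S_\ell/\ell-u|<\eta,\ |Q_\ell/\ell-b|<\eta\}$$
has probability at least $e^{-\ell(J+\eta)}$ for large $\ell$. Lemma 4 supplies windows of this kind with $\ell\to\infty$ and $\log n\sim\ell(J+\eta)$.

Fix $N$. Along these windows, $S_m/m\to0$ and $r(\hat s^{(\theta)},n/N)\sim\sqrt{\log n}$. So, almost surely on $\{\hat\sigma_N>0\}$,
$$T_N^{(\theta)}\ge\frac{|u|-\eta}{\sqrt{\big((1-\theta)\hat\sigma_N^2+\theta(b+\eta)\big)(J+\eta)}}.$$
For small $\eta$, the right side tends to a constant above $\sqrt2$ as $N\to\infty$. Theorem 1(d) then rules out convergence to $L^\circ$. ∎

## 6. Proof of Theorem 3

Fix $\zeta>0$ with $\gamma(1+\zeta)<1/2$. We use the cell bound (6) with $A_j=j$ and $p=2$.

*Short windows.* First take $N=1$ in the definition of the cells. A short pair in cell $(i,j)$ has $j\le i^2$. Fix $c>c'>\tau$. For $i\ge2$, the probability that the cell contains a pair with $|D|>c\sqrt{\ell\log(n/\ell)}$ is at most $K2^i2^{-(i-2)(c/c')^2}$. These bounds are summable over $\{(i,j):j\le i^2\}$. By Borel–Cantelli, $|D|/\sqrt{\ell\log(n/\ell)}$ is almost surely bounded over all short pairs.

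By (5), uniformly over short pairs and over $N\le n$,
$$\frac{|S_\ell|+|R_N(\ell)|}{\sqrt{\ell\log(n/\ell)}}=O\Big(\frac{\sqrt{\log\log n}}{(\log n)^{1/4}}\Big)\quad\text{a.s.}$$
So $K_N$ increases to an almost surely finite limit $K_\infty$.

By the same display and (3), the supremum of the terms of $T_N$ over short windows is at most $K_\infty+o(1)$. After multiplication by $\omega_N$, it is at most $\sigma+o_P(1)$.

*Long windows with $n>N^{1+\zeta}$.* Here $\log n\le(1+1/\zeta)\log(n/N)$. The relevant cells therefore have $i\le C\sqrt{j+1}$ and $j+1>\zeta\log_2N$. In them, $r^2\ge j\log2$.

By (6), for each $\eta>0$, the probability that $|D|>\eta\sqrt\ell\,r$ in one of these windows is at most
$$K'\sum_{j+1>\zeta\log_2N}2^{C\sqrt{j+1}}\,2^{-j\eta^2/c'^2}\longrightarrow0.$$
The reference terms are $o_P(1)$ by Lemma 2. So these windows contribute $o_P(1)$.

*Long windows with $n\le N^{1+\zeta}$.* Here $\ell\ge N^{1-o(1)}$. By (2), replacing $S$ by $W$ changes the terms uniformly by $O_P(N^{\gamma(1+\zeta)-1/2+o(1)})=o_P(1)$.

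After Brownian scaling, we obtain a supremum over a deterministic subset of $\mathcal S$. For each $M$, this subset eventually contains every grid point of $\mathcal K_M$. The supremum is thus at most $L$, and its lower limit is at least $L^M$ for every $M$. So it converges to $L$.

Since $L>\sigma$ almost surely, the three parts give $\widetilde T_N\Rightarrow L$.

*The alternative.* The training sample is unaffected by the change, so $1/\omega_N=O_P(1)$. Take a large fixed $z'$. With probability close to one, the modified detector stops no later than the original detector with critical value $z'$. The stated consistency and delay bound hold for the original detector at every fixed critical value, by [BK, Theorem 2.7]. ∎

## 7. Proof of Theorem 4

Take deterministic $\ell=\ell_N\to\infty$ with $\ell\le\nu$, and put $n=\nu+\ell$. This is a window, and $m\le\nu$. By stationarity and the ergodic theorem,
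$$C_N(n,\ell)=\ell\Delta+O_P(\sqrt\ell),\qquad \hat\sigma_N^2N\hat s^{(1/3)}=\ell(\sigma^2+\Delta^2/3)(1+o_P(1)).$$
The corresponding term of the statistic is
$$\frac{\sqrt\ell\,|\Delta|+O_P(1)}{(1+o_P(1))\sqrt{\sigma^2+\Delta^2/3}\;r(\hat s^{(1/3)},n/N)}.\tag{13}$$
Note also that $\hat s^{(1/3)}\ge2\ell/(3N)$.

**(a)** Take $\ell=\nu$. Then $r\le2\sqrt{\log(C_0+2\nu/N)}$. Since $\nu/\log(C_0+2\nu/N)\to\infty$, the hypothesis makes (13) diverge in probability.

**(b)** Take $\ell=d_N$. Then $r\le\Lambda_N$ for large $N$, and $\sqrt\ell\,|\Delta|\to\infty$. So (13) is at least $z\sqrt{1+\eta}\,(1+o_P(1))$.

**(c)** This is the change-of-measure argument of Lai [La]. Put $d=\lfloor(1-\eta)2\sigma^2\Delta^{-2}\log N\rfloor$. Among $\lfloor N/d\rfloor$ disjoint intervals $(\nu,\nu+d]\subset(N,2N]$, one contains $\tilde n_N$ with null probability at most $1/\lfloor N/d\rfloor$.

Place the change at this $\nu$. Under the alternative, the log-likelihood ratio at time $\nu+d$ is $(1+o_P(1))\,d\Delta^2/(2\sigma^2)$. It is therefore at most $(1-\eta/2)\log N$ with probability tending to one. Hence
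$$P(\nu<\tilde n_N\le\nu+d)\le\frac{N^{1-\eta/2}}{\lfloor N/d\rfloor}+o(1)\longrightarrow0.\qquad∎$$
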